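\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ver}{\mathbf{V}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the rigidity of exponential functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Touz\'e's theorem that a graded commutative strict
exponential functor over a perfect field, subject to a finiteness condition,
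is determined by its underlying functor. The proof needs no Dieudonn\'e modules
and no classification, and it applies to ordinary exponential functors too.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. A graded commutative exponential functor is a functor $E$
from an additive category to graded $\kk$-vector spaces, together with an
associative, unital and symmetric isomorphism
$$\phi: E(V)\otimes E(W)\xrightarrow{\;\simeq\;} E(V\oplus W)\;.$$
Symmetric, exterior and divided power algebras are the standard examples. If $E$
is a direct sum of strict polynomial functors in the sense of Friedlander and
Suslin \cite{FS}, and $\phi$ respects this structure, one speaks of a
\emph{strict} exponential functor. The isomorphism $\phi$ makes each $E(V)$ a
Hopf algebra, whose primitives and indecomposables we denote by $PE(V)$ and
$QE(V)$.

Touz\'e \cite{T} asked how much of this structure can be forgotten without loss.
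(See \cite{Z} for a recent result of this kind about derived functors.) The most
drastic form of his question is the following.

\begin{problem}\label{pb}
Can an exponential functor be recovered, up to isomorphism, once $\phi$ has been
forgotten?
\end{problem}

The structure theory of \cite{T} culminates in a positive answer for strict
exponential functors \cite[Thm 10.1]{T}. This is the result that we reprove, as
theorem \ref{thm-strict} below. Its finiteness hypothesis is called virtual
reflexivity in \cite{T}.

\begin{theoremnn}[Touz\'e]
Over a perfect field $\kk$, let $E$ be a graded commutative strict exponential
functor such that $QE(\kk)$ is finite dimensional in each given degree and
weight. Every graded commutative strict exponential functor $E'$ which is
isomorphic to $E$ as a graded strict analytic functor is isomorphic to $E$ as a
strict exponential functor.
\end{theoremnn}

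Both perfectness and finiteness are needed \cite[Section 13 and Ex.\ 10.4]{T},
and the given isomorphism of functors is usually not compatible with $\phi$.

The only earlier proof known to us is the original one, which goes through a
classification \cite[Sections 6, 9, 10]{T}. Strict exponential functors are first
identified with certain Hopf algebras, and then with Dieudonn\'e modules by
Schoeller's theorem \cite{Sch}. Crawley-Boevey's work on string algebras
\cite{CB} gives the list of the indecomposable ones. Their homogeneous components
are then shown to be indecomposable functors. Finally, the multiplicity of each
tensor factor of $E$ is read off the underlying functor by a Krull-Remak-Schmidt
argument and a study of truncated signatures.

We use none of these steps. Instead, we correct the isomorphism of functors. Let
$\kk$ have characteristic $p>0$, the other case being easy. Morphisms of graded
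functors $E\to E'$ are linear forms on a certain bialgebra $A$, and those which
respect $\phi$ are the multiplicative ones. The transpose of the $p$-th power map
of $A$ is compatible with composition, so it takes isomorphisms to isomorphisms.
By finiteness it fixes one of them. This gives an isomorphism $x$ such that
$x(a^p)=x(a)^p$. Such a linear form agrees with a multiplicative one on the
primitives of $A$. The resulting morphism of exponential functors agrees with $x$
on $PE$, hence it is invertible.

The ingredients have classical sources. The bialgebra dual to $A$ is the
$\mathrm{Ext}^0$ part of the one constructed by Franjou, Friedlander, Scorichenko
and Suslin \cite[Lm 1.11]{FFSS}. The compatibility of its Verschiebung with
composition is an analogue of a familiar rule for Hopf rings \cite{RW}. Lemma
\ref{lm-char} rests on special cases of results of Borel and of Milnor and Moore
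\cite[Thm 7.11 and Prop 4.21]{MM}. We prove what we need of all this. The two
reductions of section \ref{subsec-red} also occur in \cite{T}. What we believe to
be new is the passage through an isomorphism fixed by the Verschiebung. The proof
quotes only two results: the faithfulness of evaluation for strict polynomial
functors and, in characteristic zero, the Milnor-Moore theorem.

Since strictness serves only to check a finiteness condition, we also obtain an
answer to problem \ref{pb} for ordinary functors, a case left open in \cite{T}.
This is theorem \ref{thm-ord}.

\begin{theoremnn}
Over a perfect field, let $E$ be a connected graded commutative exponential
functor on a small additive category. Suppose that each $QE^i$ has a finite
composition series whose factors have finite dimensional endomorphism algebras.
Then $E$ is determined up to isomorphism by its underlying graded functor.
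\end{theoremnn}

Under stronger hypotheses, \cite[Cor 12.5]{T} recovers the associated graded
objects of $E$ for the augmentation and coradical filtrations.

The proof of Touz\'e's theorem occupies sections \ref{sec-def} and
\ref{sec-main}. Ordinary functors are treated in section \ref{sec-ord}. Our method
bypasses the classification of indecomposable exponential functors and does not
reprove it. However, the first step of that classification, the equivalence with
Hopf algebras \cite[Thm 6.2]{T}, also has a short proof, which is valid over
imperfect fields. We give it in an appendix independent of the rest.

\subsection*{Some notations used in the article}
\begin{description}
\item[$\kk$] is the ground field, over which tensor products are taken.
\item[$\sigma$, $\delta$] are the sum map $V\oplus V\to V$ and the diagonal
$V\to V\oplus V$.
\item[$\iota_1$, $\iota_2$] are the inclusions of the two summands of a direct sum.
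\item[$\overline{B}$] is the augmentation ideal of an augmented algebra $B$.
\end{description}
Gradings are indexed by the nonnegative integers, and permutations of tensor
factors carry Koszul signs.

\section{Definitions}\label{sec-def}

\subsection{The functor category}
As in \cite{T}, we treat two settings at once. In the \emph{ordinary} setting,
$\FF$ is the category of all functors from a small additive category $\V$ to
$\kk$-vector spaces. In the \emph{strict} setting, $\FF$ is the category of strict
analytic functors. These are the sums $F=\bigoplus_{m\ge0}w_mF$, where $w_mF$ is a
homogeneous strict polynomial functor of weight $m$ on finite dimensional vector
spaces. Their morphisms preserve weights, and $w_0F$ is the constant functor
$F(0)$.

In both settings, a morphism between functors of several variables is a family of
linear maps which is a morphism in each variable separately. We write
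$(F\boxtimes G)(V,W)=F(V)\otimes G(W)$. In the following K\"unneth formula, $F$ and
$F'$ may have several variables.

\begin{lemma}\label{lm-kunneth}
If $\Hom(G,G')$ is finite dimensional, then the canonical map
$$\Hom(F,F')\otimes\Hom(G,G')\to\Hom(F\boxtimes G,F'\boxtimes G')$$
is bijective.
\end{lemma}
\begin{proof}
Let $(g_s)$ be a basis of $\Hom(G,G')$. The linear forms $g\mapsto\xi(g(w))$, with
$w\in G(W)$ and $\xi\in G'(W)^*$, separate the points of this space. So its $s$-th
coordinate form is a finite sum $g\mapsto\sum_t\xi_{st}(g(w_{st}))$. Given
$\theta:F\boxtimes G\to F'\boxtimes G'$, define morphisms $f_s:F\to F'$ by
$$f_s(v)=\textstyle\sum_t(\Id\otimes\xi_{st})\,\theta(v\otimes w_{st})\;.$$
For $v\in F(V)$ and $\zeta\in F'(V)^*$, the morphism
$(\zeta\otimes\Id)\,\theta(v\otimes-):G\to G'$ has coordinates $\zeta(f_s(v))$.
Hence $\theta=\sum f_s\boxtimes g_s$. The displayed formula recovers the $f_s$ from
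any such sum, which gives injectivity.
\end{proof}

\subsection{Exponential functors}
An \emph{exponential functor} is a graded object $E=\bigoplus E^i$ of $\FF$, with
an isomorphism $\kk\simeq E(0)$ and an isomorphism of graded bifunctors
$\phi:E(V)\otimes E(W)\simeq E(V\oplus W)$ satisfying the axioms of a symmetric
monoidal functor. Thus graded commutativity is part of the definition from now on.
Morphisms of exponential functors are the morphisms of graded functors compatible
with these data.

The maps $\sigma$ and $\delta$ make every object of an additive category a
bicommutative Hopf monoid, compatibly with direct sums. Applying $E$, we see that
$E(V)$ is a graded bicommutative Hopf algebra, with
$$\mu=E(\sigma)\circ\phi\;,\qquad \Delta=\phi^{-1}\circ E(\delta)\;,$$
and that $\phi$ is an isomorphism of Hopf algebras. Morphisms of exponential
functors preserve $\mu$ and $\Delta$. Conversely, a natural morphism of graded
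algebras is a morphism of exponential functors, because
$\phi=\mu\circ(E(\iota_1)\otimes E(\iota_2))$.

We call $E$ \emph{connected} if $E^0=\kk$, and \emph{$\Hom$-finite} if
$\Hom(E^i,E^j)$ is finite dimensional for all $i$ and $j$.

\subsection{The bialgebra of natural transformations}\label{subsec-bialg}
Let $E$ and $E'$ be connected exponential functors such that the spaces
$$H^{i,j}=\Hom(E^i,E'^j)$$
are finite dimensional, and let $H=\bigoplus_{i,j}H^{i,j}$. We have
$H^{0,0}=\kk$. For $j>0$ we have $E'^j(0)=0$, hence $H^{0,j}=0$.

We regard $f\in H^{i,j}$ as a map $E\to E'$ which vanishes on the other summands
of $E$. Its total degree is $|f|=i+j$, and tensor products of such maps act by
$(f\otimes g)(u\otimes v)=(-1)^{|g||u|}f(u)\otimes g(v)$. Lemma \ref{lm-kunneth}
then gives identifications
\begin{equation}\label{eq-kunneth}
(H^{\otimes n})^{i,j}=\Hom\big((E^{\boxtimes n})^i,(E'^{\boxtimes n})^j\big)\;.
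\end{equation}
Permuting the factors on the left corresponds to conjugating by the same
permutation of the factors (and of the variables) on the right. We define a
product and a coproduct on $H$ by
$$f\star g=\mu'\circ(f\otimes g)\circ\Delta\;,\qquad
\psi(f)=\phi'^{-1}\circ f_{V\oplus W}\circ\phi\;.$$

\begin{lemma}\label{lm-bialg}
These operations make $H$ a connected bigraded bialgebra, graded cocommutative
with respect to the total degree.
\end{lemma}
\begin{proof}
The product is a convolution, so it is associative with unit $\Id\in H^{0,0}$. The
associativity, unit and symmetry axioms of $\phi$ and $\phi'$, together with the
naturality of $f$, show that $\psi$ is coassociative, counital and cocommutative.
Under \eqref{eq-kunneth}, the product of $H\otimes H$ is the convolution of maps
from the coalgebra $E(V)\otimes E(W)$ to the algebra $E'(V)\otimes E'(W)$. Since
$\phi$ and $\phi'$ are isomorphisms of Hopf algebras, $\psi$ is a morphism of
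algebras.
\end{proof}

The iterated coproduct $\psi_n(f)\in H^{\otimes n}$ is just
$f_{V_1\oplus\dots\oplus V_n}$, read through $\phi$ and $\phi'$. In particular
$\psi_n$ preserves identities and composition.

Let $A=\bigoplus_{i,j}(H^{i,j})^*$ be the dual bialgebra, tensor products being
paired factor by factor. It is connected and graded commutative. We call a linear
form on $A$ \emph{diagonal} if it vanishes on $A^{i,j}$ whenever $i\ne j$. A
morphism of graded functors $f:E\to E'$ is a family of elements $f_d\in H^{d,d}$,
so it is the same thing as a diagonal linear form on $A$. We use the same letter
for both.

\begin{lemma}\label{lm-dict}
Let $f,g:E\to E'$ be morphisms of graded functors.
\begin{enumerate}
\item The morphism $f$ is a morphism of exponential functors if and only if
$f:A\to\kk$ is a morphism of algebras.
\item If $f$ and $g$ agree on the primitives of $A$, then they agree on $PE$.
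\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions in (1) say that $f_0=\Id$ and that
$\psi(f_d)=\sum_i f_i\otimes f_{d-i}$ for all $d$. For (2), let $u\in PE^d(V)$ with
$d>0$, let $\xi\in E'^d(V)^*$, and let $a\in A^{d,d}$ be the form
$h\mapsto\xi(h(u))$. If $h,h'\in\overline H$, then $h(1)=h'(1)=0$, so
$(h\star h')(u)=0$. Thus $a$ vanishes on $\overline H\star\overline H$, which means
that $a$ is primitive. Hence $\xi(f(u))=\xi(g(u))$.
\end{proof}

\section{Exponential functors versus graded functors}\label{sec-main}

In this section $\kk$ is perfect. We prove the following statement, in the
ordinary setting as well as in the strict one.

\begin{theorem}\label{thm-main}
Let $E$ be a connected $\Hom$-finite exponential functor. If an exponential
functor $E'$ is isomorphic to $E$ as a graded functor, then it is isomorphic to
$E$ as an exponential functor.
\end{theorem}

Touz\'e's theorem is a special case, up to a change of grading.

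\begin{theorem}\label{thm-strict}
Let $E$ be a strict exponential functor with $\dim w_mQE^j(\kk)<\infty$ for all
$m$ and $j$. If a strict exponential functor $E'$ is isomorphic to $E$ as a graded
strict analytic functor, then it is isomorphic to $E$ as a strict exponential
functor.
\end{theorem}

\subsection{Preliminary reductions}\label{subsec-red}
We first deduce theorem \ref{thm-strict} from theorem \ref{thm-main}. Since
$w_0E=E(0)=\kk$, the algebra $E(\kk)$ is generated by bihomogeneous lifts of a
basis of $QE(\kk)$. These generators have positive weights, and there are finitely
many of each given degree and weight. So the spaces $w_mE^j(\kk)$ are finite
dimensional. So are the spaces $w_mE^j(\kk^n)$, because
$E(\kk^n)\simeq E(\kk)^{\otimes n}$.

Now move $w_mE^j$ to degree $j+2m$, and do the same for $E'$. This changes no
Koszul sign. It does not change the morphisms either, since they preserve weights.
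For the new grading $E$ is connected, and each $E^i$ is a finite sum of
homogeneous strict polynomial functors with finite dimensional values. A morphism
between two such functors of weight $m$ is determined by its value on $\kk^m$
\cite[Thm 3.2]{FS}. Hence $E$ is $\Hom$-finite, and theorem \ref{thm-main} applies.

Next we prove theorem \ref{thm-main} in characteristic zero. In that case a
connected graded bicommutative Hopf algebra is the free graded commutative algebra
$S_\pm$ on its primitives \cite[Cor 4.18 and Thm 5.18]{MM}. As $PE$ is the kernel
of $E(\delta)-E(\iota_1)-E(\iota_2)$, an isomorphism of graded functors
$E\simeq E'$ restricts to $PE\simeq PE'$. We get natural isomorphisms of algebras
$E\simeq S_\pm(PE)\simeq S_\pm(PE')\simeq E'$, as required.

From here to the end of the section, $\kk$ has characteristic $p>0$, and $E$ and
$E'$ are as in theorem \ref{thm-main}. The constructions of section
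\ref{subsec-bialg} apply with either of $E$, $E'$ as source and either as target.

\subsection{An isomorphism fixed by the Verschiebung}
Let $f\in H^{pd,pd}$. The elements of $A^{d,d}$ commute with one another and $\kk$
is perfect, so $a\mapsto\langle a^p,f\rangle^{1/p}$ is a linear form on $A^{d,d}$.
We can therefore define the \emph{Verschiebung} $\Ver f\in H^{d,d}$ by
\begin{equation}\label{eq-V}
\langle a,\Ver f\rangle^p=\langle a^p,f\rangle\qquad\text{for all }a\in A^{d,d}\;.
\end{equation}
The map $\Ver$ is additive, and $\Ver(\lambda^pf)=\lambda\Ver f$ for
$\lambda\in\kk$.

\begin{lemma}\label{lm-comp}
We have $\Ver(\Id)=\Id$, and $\Ver(f'\circ f)=\Ver f'\circ\Ver f$ whenever $f$ and
$f'$ are composable elements of bidegree $(pd,pd)$.
\end{lemma}
\begin{proof}
Let $T=(H^{\otimes p})^{pd,pd}$ and let $\gamma$ be the cyclic permutation of the
factors. Call \emph{norms} the elements of $(1+\gamma+\dots+\gamma^{p-1})T$, and
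write $\equiv$ for congruence modulo norms. We claim that $\Ver f$ is the unique
$h\in H^{d,d}$ such that
\begin{equation}\label{eq-norm}
\psi_p(f)\equiv h^{\otimes p}\;.
\end{equation}

Take a bihomogeneous basis of $H$, and let $e_1,\dots,e_r$ be its elements of
bidegree $(d,d)$. In the induced basis of $T$, the permutation $\gamma$ fixes the
$e_s^{\otimes p}$. As $p$ is prime, it permutes the other basis elements freely, up
to sign. So every $\gamma$-invariant tensor is congruent to its component in the
span of the $e_s^{\otimes p}$. The tensor $\psi_p(f)$ is invariant; let
$\sum\lambda_se_s^{\otimes p}$ be its component. For $h=\sum\lambda_s^{1/p}e_s$, the
invariant tensor $h^{\otimes p}$ has the same component, so \eqref{eq-norm} holds.
Conversely, for $a\in A^{d,d}$ the form $a^{\otimes p}$ is $\gamma$-invariant, so it
vanishes on norms. Pairing it with \eqref{eq-norm} gives
$\langle a^p,f\rangle=\langle a,h\rangle^p$, that is, $h=\Ver f$. The claim follows.

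Now view tensors as natural transformations by \eqref{eq-kunneth}. Since $\gamma$
acts by conjugation, the composite of a norm and an invariant tensor, in either
order, is a norm. Therefore
$$\psi_p(f'\circ f)=\psi_p(f')\circ\psi_p(f)
\equiv(\Ver f')^{\otimes p}\circ(\Ver f)^{\otimes p}
=(\Ver f'\circ\Ver f)^{\otimes p}\;.$$
Finally, $\psi_p(\Id_{E^{pd}})$ is the sum of the
$\Id_{E^{d_1}}\otimes\dots\otimes\Id_{E^{d_p}}$ over $d_1+\dots+d_p=pd$, and the
terms other than $(\Id_{E^d})^{\otimes p}$ add up to a norm.
\end{proof}

\begin{lemma}\label{lm-fixed}
There is an isomorphism of graded functors $x:E\to E'$ such that $x(a^p)=x(a)^p$
for all bihomogeneous $a\in A$.
\end{lemma}
\begin{proof}
For $d\ge1$, let $X_d$ be the nonempty set of isomorphisms $E^d\to E'^d$. By lemma
\ref{lm-comp}, $\Ver$ maps $X_{pd}$ to $X_d$. We claim that the decreasing sequence
of subsets $\Ver^n(X_{p^nd})$ of $X_d$ is eventually constant.

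The images $R_n=\Ver^n(\End(E^{p^nd}))$ form a decreasing sequence of subalgebras
of the finite dimensional algebra $\End(E^d)$, so they are eventually constant. A
surjection of artinian rings is surjective on units, since modulo the radicals it
is the projection onto a direct factor. Hence, for any $f\in X_{p^nd}$,
$$\Ver^n(X_{p^nd})=\Ver^n\big(f\circ\End(E^{p^nd})^\times\big)
=(\Ver^nf)\circ R_n^\times\;.$$
For large $n$ these are nested orbits of one and the same group, so they are equal.
This proves the claim.

Let $Y_d\ne\emptyset$ be the eventual value of the sequence. Then
$\Ver(Y_{pd})=Y_d$. For each $d$ prime to $p$, choose $x_d\in Y_d$ and lift it
successively to $x_{pd}\in Y_{pd}$, to $x_{p^2d}\in Y_{p^2d}$, and so on. With
$x_0=\Id$, we obtain an isomorphism $x$ such that $\Ver x_{pd}=x_d$ for all $d$. By
\eqref{eq-V}, $x(a^p)=x(a)^p$ for $a\in A^{d,d}$. For $a\in A^{i,j}$ with $i\ne j$,
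both sides are zero.
\end{proof}

\subsection{From linear forms to morphisms of algebras}
The next lemma uses only that $A$ is a connected bigraded bialgebra which is graded
commutative.

\begin{lemma}\label{lm-char}
Let $x$ be a diagonal linear form on $A$ such that $x(a^p)=x(a)^p$ for all
bihomogeneous $a$. There is a diagonal morphism of algebras $g:A\to\kk$ which
agrees with $x$ on the primitives of $A$.
\end{lemma}
\begin{proof}
The nilpotent elements of $A$ form a bihomogeneous ideal, on which $x$ vanishes. If
$p$ is odd, this ideal contains the elements of odd total degree. So the quotient
$B$ is a reduced algebra, commutative in the ungraded sense. As $\kk$ is perfect,
the $p$-th powers of the elements of a basis of $B$ are linearly independent. The
same then holds for the product basis of $B\otimes B$, so $B\otimes B$ is reduced.
Consequently the coproduct of $A$ induces a coproduct $\Delta_B$ on $B$, and it
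suffices to construct $g$ on $B$.

Choose bihomogeneous elements $z_i$ whose classes form a basis of
$QB=\overline B/\overline B^2$, in such a way that the primitive ones among them
span the image of $PB\to QB$. The $z_i$ generate $B$. Let $\xi_i:B\to\kk$ be the
coordinate forms of $QB$, extended by $\xi_i(1)=0$. Then
$D_i=(\Id\otimes\xi_i)\circ\Delta_B$ is a derivation of $B$. For degree reasons
$D_i(z_i)=1$, and $D_i(z_j)=0$ if $j\ne i$ and $|z_j|\le|z_i|$. So for every
polynomial $R$,
$$D_i(R(z))=(\partial_iR)(z)+\sum_{|z_j|>|z_i|}(\partial_jR)(z)\,D_i(z_j)\;.$$
If some $(\partial_iR)(z)$ is nonzero, choose such an $i$ with $|z_i|$ maximal.
Then $D_i(R(z))\ne0$. In other words:
\begin{equation}\label{eq-der}
\text{if $D_i(R(z))=0$ for all $i$, then $(\partial_iR)(z)=0$ for all $i$.}
\end{equation}

The $z_i$ are algebraically independent. Otherwise, let $R$ be a nonzero polynomial
of least degree with $R(z)=0$. By \eqref{eq-der} and minimality, all the
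$\partial_iR$ are zero. Since $\kk$ is perfect, $R=S^p$ for a polynomial $S$ of
smaller degree. But $B$ is reduced, so $S(z)=0$, a contradiction.

We may therefore define a morphism of algebras $g:B\to\kk$ by $g(z_i)=x(z_i)$. It
is diagonal, because a monomial whose bidegree is off the diagonal involves a
generator whose bidegree is off the diagonal.

We show that $g(b)=x(b)$ for every bihomogeneous primitive $b$, by induction on
$|b|$. Write $b=\ell+b'$, where $\ell$ is a linear combination of primitive $z_i$
of the same bidegree as $b$, and $b'\in\overline B^2$. Then $b'$ is primitive, so
$D_i(b')=\xi_i(b')=0$ for all $i$. By \eqref{eq-der}, the partial derivatives of
$b'$ vanish, so $b'=y^p$ with $y$ zero or bihomogeneous of smaller degree. The
element $\Delta_B(y)-y\otimes1-1\otimes y$ of the reduced algebra $B\otimes B$ has
zero $p$-th power, so $y$ is primitive. Hence
$$g(b)=g(\ell)+g(y)^p=x(\ell)+x(y)^p=x(b)\;,$$
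which completes the induction.
\end{proof}

\subsection{Proof of theorem \ref{thm-main}}
Take $x$ from lemma \ref{lm-fixed}, and then $g$ from lemma \ref{lm-char}. By lemma
\ref{lm-dict}, $g:E\to E'$ is a morphism of exponential functors which agrees with
$x$ on $PE$. In particular it is injective on $PE$. Now $g_V$ is a morphism of
connected graded coalgebras, so a nonzero homogeneous element of least degree in
its kernel would be primitive. Hence $g$ is injective. Left multiplication by
$x_d^{-1}\circ g_d$ is then injective on the finite dimensional algebra
$\End(E^d)$, so this element is a unit. Thus every $g_d$ is an isomorphism. \qed

\section{Application to ordinary exponential functors}\label{sec-ord}

In this section we work in the ordinary setting, with $\kk$ perfect and $\V$ an
arbitrary small additive category. Let $\C$ be the class of functors having a
finite composition series whose factors have finite dimensional endomorphism
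algebras.

\begin{theorem}\label{thm-ord}
Let $E$ be a connected exponential functor with $QE^i\in\C$ for all $i$. If an
exponential functor $E'$ is isomorphic to $E$ as a graded functor, then it is
isomorphic to $E$ as an exponential functor.
\end{theorem}

\begin{remark}
The hypothesis holds for the absolutely reflexive functors of
\cite[Def 12.1]{T}. In contrast with \cite[Thm 12.4 and Cor 12.5]{T}, nothing is
assumed about the characteristic of $\V$ or the homological dimension of the
category of additive functors.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm-ord}]
The argument of section \ref{subsec-red} in characteristic zero uses no finiteness,
so we assume that $\kk$ has characteristic $p>0$. By theorem \ref{thm-main}, it is
enough to show that $E$ is $\Hom$-finite. The class $\C$ is closed under subobjects,
quotients and extensions, and under extension of scalars along the Frobenius
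automorphism of $\kk$. The morphisms between two of its members form a finite
dimensional space.

We first show that $PK^n\in\C$ for every functor $K$ from $\V$ to connected graded
bicommutative Hopf algebras such that all the $QK^i$ lie in $\C$. We argue by
induction on $n$, for all $K$ at once, starting from $PK^0=0$. Let $L$ be the Hopf
subalgebra of $p$-th powers of $K$, with degrees divided by $p$. It is a quotient of
the Frobenius scalar extension of $K$, so all the $QL^i$ lie in $\C$. In a connected
graded commutative Hopf algebra, the decomposable primitives lie in the subalgebra
of $p$-th powers \cite[Prop 4.21]{MM}. So the kernel of $PK^n\to QK^n$ is zero if
$p$ does not divide $n$, and it is contained in $PL^{n/p}$ otherwise. This completes
the induction. In particular $PE^j\in\C$ for all $j$.

We now show that $\Hom(E^i,E^j)$ is finite dimensional, by induction on $i+j$. This
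is clear if $i=0$ or $j=0$. Otherwise, let $f:E^i\to E^j$. The summand
$\overline E(V)\otimes\overline E(W)$ of $E(V\oplus W)$ is the common kernel of the
maps induced by the two projections, so $f_{V\oplus W}$ preserves it. By the
induction hypothesis and lemma \ref{lm-kunneth}, the restriction of $f_{V\oplus W}$
to this bifunctor ranges over a finite dimensional space. Suppose that this
restriction is zero. Then $f$ vanishes on decomposables, by naturality with respect
to $\sigma$, and it takes primitive values, by naturality with respect to $\delta$.
So $f$ comes from $\Hom(QE^i,PE^j)$, which is finite dimensional.
\end{proof}

\appendix

\section{Strict exponential functors and Hopf algebras}

Here $\kk$ is any field of characteristic $p>0$. We consider graded bicommutative
Hopf algebras $K$ with a second grading $K=\bigoplus w_mK$ by weights, preserved by
the structure maps and such that $w_0K=\kk$. Their morphisms preserve both
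gradings. Following \cite[Def 6.1]{T}, we call $K$ \emph{strict} if the $p$-th
convolution power of $\Id_K$ is trivial, and if $PK$ and $QK$ vanish in all weights
which are not powers of $p$. The next result is \cite[Thm 6.2]{T} when $\kk$ is
perfect. Touz\'e suspected that it holds over every field.

\begin{theorem}
The functor $E\mapsto E(\kk)$ is an equivalence from strict exponential functors to
strict Hopf algebras.
\end{theorem}

We use Lazard's lemma \cite[Lemme 3]{Laz} in the following form. Let $m>1$ be a
power of $p$, and let $c\in\kk[s,t]$ be symmetric and homogeneous of degree $m$,
with
\begin{equation}\label{eq-cocycle}
c(s,t)+c(s+t,u)=c(t,u)+c(s,t+u)\;.
\end{equation}
Then $c$ is a scalar multiple of the reduction of the integral polynomial
$C_m=\frac1p\big((s+t)^m-s^m-t^m\big)$.

\begin{proof}
A strict analytic functor $F$ amounts to weight graded spaces $F(\kk^n)$ and weight
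preserving $R$-linear maps $F(\alpha):F(\kk^n)\otimes R\to F(\kk^{n'})\otimes R$,
given for all matrices $\alpha$ over all commutative $\kk$-algebras $R$. These maps
must be compatible with identities, composition and change of rings, and satisfy
$F(r\alpha)=r^mF(\alpha)$ in weight $m$.

The category $\HH_R$ of graded bicommutative Hopf $R$-algebras is additive, with the
tensor product as direct sum and the convolution as addition. We write the
convolution additively. For $r\in R$, let $[r]$ be the endomorphism of $K\otimes R$
which is multiplication by $r^m$ in weight $m$. Then $[0]=0$, $[1]=\Id$ and
$[rr']=[r]\circ[r']$.

A strict exponential functor $E$ gives an additive functor from matrices over $R$
to $\HH_R$. So if $K=E(\kk)$, then $E(\kk^n)\simeq K^{\otimes n}$, the map
$E(\alpha)$ has matrix $([\alpha_{ij}])$, and the endomorphism
$$\theta(s,t)=[s+t]-[s]-[t]$$
of $K\otimes\kk[s,t]$ is zero. This description shows that $E\mapsto E(\kk)$ is
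fully faithful. Conversely, if $\theta=0$ for some $K$, then $r\mapsto[r]$ is a ring
morphism for every $R$, and the same formulas define a strict exponential functor.
It remains to prove that $\theta=0$ if and only if $K$ is strict.

If $\theta=0$, then $p[1]=[p]=0$. Moreover, a nonzero primitive or indecomposable of
weight $m$ forces $(s+t)^m=s^m+t^m$, so $m$ is a power of $p$.

Now let $K$ be strict and let $m\ge1$. Assume by induction that $\theta$ is trivial
in weights less than $m$. Weight preserving endomorphisms with this property send
elements of weight $m$ to primitives, and in weight $m$ their convolution is the
usual sum of linear maps. Let $c\in\kk[s,t]$ be a matrix coefficient of $\theta$ in
weight $m$. It is symmetric, and it is homogeneous of degree $m$ because
$\theta(rs,rt)=[r]\circ\theta(s,t)$. It satisfies \eqref{eq-cocycle} because $\theta$
does. The identities $\theta(s,0)=0$ and
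$\sum_{i=1}^{p-1}\theta(i,1)=[p]-p[1]=0$ give
$$c(s,0)=0\;,\qquad\textstyle\sum_{i=1}^{p-1}c(i,1)=0\;.$$
If $m$ is not a power of $p$, then $c=0$ because $w_mPK=0$. If $m=1$, then $c=0$ by
the first relation and symmetry. In the remaining case $c=\lambda C_m$, and the
second relation reads $\lambda(p^{m-1}-1)=0$, so $c=0$ again. Hence $\theta$ is
trivial in weight $m$.
\end{proof}

\end{document}
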